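\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\newcommand*{\A}{\mathcal A}
\newcommand*{\NN}{\mathcal N}
\newcommand*{\G}{\mathcal G}
\newcommand*{\OO}{\mathcal O}
\newcommand*{\Y}{\mathcal Y}
\newcommand*{\K}{\mathbb K}
\newcommand*{\C}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Cc}{\mathcal C_{\mathrm c}}
\newcommand*{\Cz}{\mathcal C_0}
\newcommand*{\Cr}{C^*_{\mathrm r}}
\newcommand*{\dm}{\mathrm d}
\newcommand*{\rg}{\mathrm r}
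\newcommand*{\id}{\mathrm{id}}
\newcommand*{\Bs}{\widetilde B}
\newcommand*{\g}{\gamma}
\newcommand*{\ep}{\varepsilon}
\newcommand*{\sbe}{\subseteq}

\begin{document}
\title[Fell algebras and groupoid models]{Fell algebras and groupoid models\\ for Fell bundles over inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss and Exel proved that a saturated Fell bundle over an inverse semigroup comes from a twisted \'etale groupoid when its idempotent fibers are commutative. We determine how far commutativity can be relaxed. Up to Morita equivalence, the conclusion holds for every Fell bundle, saturated or not, whose idempotent fibers are Fell algebras. Conversely, every separable $C^*$-algebra which is not a Fell algebra is the unit fiber of a bundle for which it fails. As an application we give a separable, unital, type~I $C^*$-algebra which is not Morita equivalent to the full or reduced $C^*$-algebra of any twisted \'etale groupoid, Hausdorff or not. This answers a question of Buss, Garcia and Pacheco.
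\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $C^*$-algebra becomes much more tractable once it has been given coordinates, and twisted \'etale groupoids are a very flexible source of them. The theorems of Kumjian \cite{Kum} and Renault \cite{Ren} produce such coordinates from a suitable commutative subalgebra. When the subalgebra is noncommutative, Exel \cite{Exel} showed that their place is taken by a more algebraic object, a Fell bundle over an inverse semigroup.

Such a bundle $\A=\{\A_s\}_{s\in S}$ is a family of Banach spaces which multiply like the components of a graded algebra. The fibers over the idempotents generate a $C^*$-algebra $B$, which we call the \emph{unit algebra}. Buss and Exel \cite{BE} proved that the two kinds of coordinates agree when $\A$ is saturated and $B$ is commutative. In that case $\A_s$ is the space of sections of a Fell line bundle over a bisection of an \'etale groupoid. Our purpose is to find out exactly which algebras $B$ may replace the commutative ones.

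The other hypotheses in \cite{BE} are by now well understood. Saturation can be arranged by enlarging the semigroup \cite{BE2}, and Buss and Meyer \cite{BM} identified the full $C^*$-algebras without Hausdorff or countability assumptions. For noncommutative $B$ it is natural to work up to Morita equivalence, and there are two results in this direction. An Huef, Kumjian and Sims \cite{HKS} showed that a separable Fell algebra is Morita equivalent to a twisted groupoid algebra, which is the case of the trivial semigroup. Van Erp and Williams \cite{EW} did the same for crossed products of continuous-trace algebras by groupoids.

Let us say that $\A$ has a \emph{groupoid model} if, after a Morita equivalence, each $\A_s$ is the closure of the sections of a Fell line bundle over an open subset $\G_s$ of an \'etale groupoid (Definition~\ref{def:model}). Our main result, Theorem~\ref{thm:main}, is the following.
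\begin{quote}
\emph{A separable $C^*$-algebra $B$ is a Fell algebra if and only if every Fell bundle over an inverse semigroup with unit algebra $B$ has a groupoid model.}
\end{quote}

The construction of the model (Theorem~\ref{thm:model}) needs neither separability nor saturation, and it respects both the full and the reduced $C^*$-algebras. It borrows from \cite{HKS} the device of cutting down by commutative hereditary subalgebras, and then applies the theorem of Buss and Exel to a larger semigroup.

The converse is the harder half, because $B$ may well have many groupoid models of its own. We show that none of them is compatible with all automorphisms of $B$, unless $B$ is a Fell algebra. A Baire category argument proves that a compatible model forces the central sequences of $B$ to commute, and a theorem of Enders and Shulman \cite{ES} then applies. The link between central sequences and automorphisms goes back to \cite{AP,Phi}. The group used here is uncountable, as is permitted in \cite{BE}. We do not know whether a countable group always suffices, but Proposition~\ref{prop:countable} shows that it does for the simplest algebra which is not a Fell algebra.

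One may still hope that every separable $C^*$-algebra has groupoid coordinates if no grading has to be respected. There are known obstructions to untwisted models \cite{BS} and to Cartan subalgebras \cite{LR}, but they do not rule out twisted groupoids with isotropy. The first algebras without any twisted model were found by Buss, Garcia and Pacheco \cite{BGP1,BGP2}. Their examples, such as $\mathbb B(H)$, are not separable, and they asked for a separable one \cite[Section~6, Question~(5)]{BGP1}. In Section~\ref{sec:application} we give one. It is an extension of a commutative algebra by the compact operators, with nonzero index, over a pseudo-circle. Over the ordinary circle such extensions do have Cartan subalgebras, which are studied in \cite{KS}.

\section{Preliminaries}

We write $[Z]$ for the closed linear span of a set $Z$, and $\K$ for the compact operators on $\ell^2(\N)$. Ideals are closed and two-sided.

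\subsection{Twisted \'etale groupoids}\label{sec:groupoids}

Our conventions are those of \cite{BE}. An \'etale groupoid $\G$ need not be Hausdorff or second countable, but its unit space $X$ is locally compact and Hausdorff. The source and range maps are $\dm$ and $\rg$, and bisections are open. A twist is the same thing as a Fell line bundle $L$ over $\G$. The convolution algebra $\Cc(L)$ is spanned by the spaces $\Cc(L|_U)$, where $U$ is a bisection. For $x\in X$ we denote by $\lambda_x$ the regular representation on the square-summable sections over $\dm^{-1}(x)$. It is the GNS representation of evaluation at $x$.

By a \emph{completion} of $\Cc(L)$ we mean its completion $C$ in any $C^*$-norm which dominates the reduced norm. Both $C^*(L)$ and $\Cr(L)$ are examples. Evaluation at an arrow $\g$ extends to a contraction $c\mapsto c(\g)$ on $C$. For a bisection $U$, the space $\Cz(L|_U)$ with the supremum norm sits isometrically in $C$. We call the elements of these spaces \emph{monomials}. Products and adjoints of monomials are monomials. Monomials normalize the subalgebra $D=\Cz(X)$, which contains an approximate unit for $C$.

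Given a representation $\pi$ of $C$ on $H$ and $x\in X$, put
\[
H^x=\{\xi\in H:\pi(h)\xi=h(x)\xi\text{ for all }h\in D\},
\]
and call $x$ an \emph{eigenvalue} if $H^x\neq0$. Let $n\in\Cz(L|_U)$. If $x\notin\dm(U)$, then $\pi(n)$ vanishes on $H^x$. If $\g\in U$ has source $x$, then $\pi(n)$ maps $H^x$ into $H^{\rg(\g)}$ and multiplies norms by $|n(\g)|$, and this map depends only on $n(\g)$. In particular the eigenvalues form a union of orbits.

The space of $\lambda_x$ is the direct sum of its eigenspaces, and its eigenvalues are the points in the orbit of $x$. Let $\Gamma_x$ be the isotropy group at $x$. The compression of $\lambda_x(C)$ to the eigenspace of $x$ is dense in the reduced twisted group algebra of $\Gamma_x$, which we denote by $R_x$.

\begin{lemma}\label{lem:liminal}
Let $J$ be an ideal of $C$ such that $C/J$ is liminal, and let $x\in X$.
\begin{enumerate}
\item[(i)] If $h(x)=0$ for all $h\in D\cap J$, then the orbit of $x$ meets each compact subset of $X$ in a finite set.
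\item[(ii)] If $\lambda_x(J)=0$, then \textup{(i)} applies, and $R_x$ is a corner of a quotient of $C/J$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), evaluation at $x$ is a character of the image of $D$ in $C/J$. Extend it to a pure state. In the resulting irreducible representation $x$ is an eigenvalue, and hence so is every point of its orbit. Since $D$ acts by compact operators, only finitely many eigenvalues lie in a given compact set.

In (ii), the hypothesis of (i) holds because $x$ is an eigenvalue of $\lambda_x$. So there is $h\in D$ which equals $1$ at $x$ and vanishes on the rest of the orbit. Then $\lambda_x(h)$ is the projection onto the eigenspace of $x$, and $R_x=\lambda_x(h)\lambda_x(C)\lambda_x(h)$.
\end{proof}

\subsection{Fell bundles and Morita equivalence}

Let $\A$ be a Fell bundle over an inverse semigroup $S$, as in \cite{Exel,BE}. We do not assume that it is saturated. The fibers embed isometrically in $C^*(\A)$ and in $\Cr(\A)$, and we regard them as subspaces. The fibers over the idempotents are ideals in their closed linear span $B$, the \emph{unit algebra}. A representation which is injective on each of these ideals is injective on $B$. See \cite[Proposition~4.3 and Corollary~8.9]{Exel}. Note that $B\A_sB\sbe\A_s$.

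Each pure state $\phi$ of $B$ has a canonical extension $\tilde\phi$ to $C^*(\A)$ \cite[Sections~6 and~7]{Exel}. For $a\in\A_s$ it is given by
\begin{equation}\label{eq:extension}
\tilde\phi(a)=\lim_\nu\phi(au_\nu)
\end{equation}
if there is an idempotent $e\leq s$ with $\phi(\A_e)\neq0$, where $(u_\nu)$ is an approximate unit of $\A_e$. If there is no such $e$, then $\tilde\phi(\A_s)=0$. The GNS representations of these states define $\Cr(\A)$.

We will use the theorem of Buss and Exel in the following form. See Theorem~3.36, Remark~3.34 and Proposition~3.40 of \cite{BE}. The last assertion is proved there for Hausdorff or second countable $\G$, and it holds in general by \cite[Corollary~5.6]{BM}.

\begin{theorem}[Buss--Exel]\label{thm:BE}
Let $\NN$ be a saturated Fell bundle over an inverse semigroup $T$ with unit algebra $\Cz(X)$. There are an \'etale groupoid $\G$ with unit space $X$, a Fell line bundle $L$ over $\G$, and a homomorphism $t\mapsto\OO_t$ from $T$ to the bisections of $\G$, such that
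\[
\G=\bigcup_{t\in T}\OO_t\qquad\text{and}\qquad \OO_t\cap\OO_{t'}=\bigcup_{q\leq t,t'}\OO_q .
\]
Moreover there is an isomorphism of Fell bundles $n\mapsto\hat n$ from $\NN$ onto $\{\Cz(L|_{\OO_t})\}_{t\in T}$, which is the identity on $\Cz(X)$. It integrates to an isomorphism $C^*(\NN)\cong C^*(L)$.
\end{theorem}

Let $M$ be a full right Hilbert $B$-module, and let $C$ be a $C^*$-algebra containing $B$ nondegenerately. We write $C^M=\K(M\otimes_BC)$. This algebra is Morita equivalent to $C$ and is densely spanned by the elements $\xi c\eta^*$, with $\xi,\eta\in M$ and $c\in C$. Its ideals are the spaces $I^M=[MIM^*]$, where $I$ is an ideal of $C$. The subspaces
\[
\A^M_s=[M\A_sM^*]\sbe C^*(\A)^M
\]
form a Fell bundle $\A^M$ over $S$ with unit algebra $\K(M)$. The bundles of this form are the ones we call \emph{Morita equivalent} to $\A$. For instance $M=B$ gives $\A$, and $M=\ell^2(B)$ gives $\A\otimes\K$.

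\begin{lemma}\label{lem:morita}
The canonical surjection $\Phi\colon C^*(\A^M)\to C^*(\A)^M$ is an isomorphism.
\end{lemma}
\begin{proof}
The dual module $M^*$ is full over $\K(M)$, and $\Phi$ is the identity on $\K(M)$. So $\Phi$ induces a map
\[
\Phi'\colon C^*(\A^M)^{M^*}\to (C^*(\A)^M)^{M^*}=C^*(\A).
\]
It is injective on the unit algebra, so it maps each fiber $(\A^M)^{M^*}_s$ isometrically onto $\A_s$. The inverses of these maps form a representation of $\A$. Its integrated form is a surjective right inverse of $\Phi'$. Hence $\Phi'$ is injective, and so is $\Phi$.
\end{proof}

\subsection{Groupoid models and Fell algebras}

Adapting a notion from \cite{BM}, we call a cover $\{\G_s\}_{s\in S}$ of an \'etale groupoid $\G$ by open sets an \emph{$S$-grading} if
\[
\G_s\G_t\sbe\G_{st},\qquad \G_s^{-1}=\G_{s^*},\qquad \G_s\cap\G_t=\bigcup_{q\leq s,t}\G_q .
\]
When $S$ is a group, this amounts to a continuous cocycle $\G\to S$.

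\begin{definition}\label{def:model}
Let $L$ be a Fell line bundle over an $S$-graded \'etale groupoid, and let $C$ be a completion of $\Cc(L)$. The closures $C_s$ of $\Cc(L|_{\G_s})$ in $C$ form a Fell bundle over $S$, which we call a \emph{bundle of sections}. A Fell bundle $\A$ \emph{has a groupoid model} if some $\A^M$ is isomorphic to a bundle of sections.
\end{definition}

A $C^*$-algebra $B$ is a \emph{Fell algebra} if every point of its spectrum has a neighborhood on which some fixed element of $B$ is a rank-one projection. Equivalently, $B$ is generated as an ideal by its commutative hereditary subalgebras \cite[Theorem~3.3]{HKS}. The Fell algebras with Hausdorff spectrum are the continuous-trace algebras.

Fix a free ultrafilter $\omega$ on $\N$. The \emph{central sequence algebra} $F(B)$ is the quotient of the relative commutant $B'\cap B_\omega$ in the norm ultrapower by the annihilator of $B$.

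\begin{theorem}[Enders--Shulman \cite{ES}]\label{thm:ES}
A separable $C^*$-algebra $B$ is a Fell algebra if and only if $F(B)$ is commutative.
\end{theorem}

\section{The construction of a groupoid model}

Throughout this section $\A$ is a Fell bundle over $S$ whose idempotent fibers are Fell algebras. They are ideals which span $B$ densely, so $B$ is a Fell algebra too.

\subsection{A semi-abelian refinement}

Choose commutative hereditary subalgebras $D_i\sbe B$, for $i\in I$, which generate $B$ as an ideal. Then $M=\bigoplus_i[D_iB]$ is a full Hilbert $B$-module. Using matrix units $e_{ij}$ on $\ell^2(I)$, we have
\[
\begin{gathered}
C^*(\A)^M=[D_iC^*(\A)D_j\otimes e_{ij}:i,j\in I],\\
\A^M_s=[D_i\A_sD_j\otimes e_{ij}:i,j\in I].
\end{gathered}
\]

Let $T$ consist of a zero element together with all quadruples $(i,s,j,N)$, where $N$ is a closed subspace of $\A_s$ with $[D_iN]=N=[ND_j]$. Define
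\[
(i,s,j,N)(j,s',l,N')=(i,ss',l,[NN']),
\]
and let all other products be zero. Put $\NN_0=0$, and $\NN_t=N\otimes e_{ij}$ for $t=(i,s,j,N)$.

\begin{lemma}
The semigroup $T$ is an inverse semigroup, and $\NN$ is a saturated Fell bundle over $T$ with the commutative unit algebra $D=\bigoplus_iD_i\otimes e_{ii}$.
\end{lemma}
\begin{proof}
For $t=(i,s,j,N)$ we have $N^*N\sbe[D_jBD_j]=D_j$. So $N$ is a Hilbert $D_j$-module and $[NN^*N]=N$. Thus $tt^*t=t$, where $t^*=(j,s^*,i,N^*)$. The nonzero idempotents are the quadruples $(i,e,i,J)$, where $e$ is idempotent and $J$ is an ideal of $D_i$ contained in $\A_e$. These commute, so $T$ is an inverse semigroup. Its order is given by
\[
(i,s',j,N')\leq(i,s,j,N)\iff s'\leq s\text{ and }N'\sbe N .
\]
The Fell bundle axioms are inherited from $C^*(\A)^M$, and saturation is built into the product. Finally, the ideals $D_i\cap\A_e=[D_i\A_eD_i]$ span $D_i$ densely.
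\end{proof}

\begin{lemma}\label{lem:full}
The inclusions of the fibers induce an isomorphism $C^*(\NN)\cong C^*(\A)^M$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:morita} it suffices to extend every representation $\pi$ of $\NN$ to $\A^M$. For a finite matrix $a=\sum a_{ij}\otimes e_{ij}$ with $a_{ij}\in[D_i\A_sD_j]$, put
\[
\pi_s(a)=\sum_{i,j}\pi_{(i,s,j,[D_i\A_sD_j])}(a_{ij}\otimes e_{ij}).
\]
These maps extend $\pi$ and respect products, adjoints and inclusions. If $e$ is idempotent, the matrices in $\A_e^M$ supported on a fixed finite square form a $C^*$-algebra. So $\pi_e$ is contractive. Hence $\|\pi_s(a)\|^2=\|\pi_{s^*s}(a^*a)\|\leq\|a\|^2$, and $\pi_s$ extends by continuity.
\end{proof}

Apply Theorem~\ref{thm:BE} to $\NN$ to obtain $\G$ and $L$. The unit space $X$ is the disjoint union of the spectra of the $D_i$. Let $\G_s$ be the union of the bisections $\OO_t$, where $t$ runs over the quadruples with second entry $s$. Since $\OO_0=\emptyset$, Theorem~\ref{thm:BE} and our description of the order on $T$ show that $\{\G_s\}$ is an $S$-grading. We obtain an isomorphism
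\begin{equation}\label{eq:iso}
C^*(L)\cong C^*(\NN)\cong C^*(\A)^M .
\end{equation}
By a partition of unity, the closure of $\Cc(L|_{\G_s})$ is densely spanned by the spaces $\Cz(L|_{\OO_t})$ for the same quadruples $t$. So \eqref{eq:iso} carries it onto $\A^M_s$.

\subsection{The reduced algebras}

A point $x$ in the spectrum of $D_i$ extends uniquely to a pure state $\phi_x$ of $B$. If $h\in D_i$ and $h(x)=1$, then $h$ lies in the multiplicative domain of $\tilde\phi_x$, so
\begin{equation}\label{eq:mult}
\tilde\phi_x(hc)=\tilde\phi_x(ch)=\tilde\phi_x(c)\qquad\text{for all }c\in C^*(\A).
\end{equation}
Define a state on $C^*(\A)^M$ by $\psi_x(c)=\tilde\phi_x(c_{ii})$.

\begin{lemma}\label{lem:state}
Under \eqref{eq:iso}, the state $\psi_x$ is evaluation at $x$.
\end{lemma}
\begin{proof}
Let $t=(k,s,l,N)$ and $n\in N$, and write $\hat n$ for the section corresponding to $n\otimes e_{kl}$.

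Suppose $x\in\OO_t$. Then there is an idempotent $(i,e,i,J)\leq t$ with some $h\in J$ satisfying $h(x)=1$. So $k=l=i$ and $nh\in J$. By \eqref{eq:mult}, $\hat n(x)=(nh)(x)=\tilde\phi_x(n)$.

Suppose $x\notin\OO_t$, so that $\hat n(x)=0$. Assume that $\psi_x(n\otimes e_{kl})\neq0$. Then $k=l=i$, and there is an idempotent $e\leq s$ with $\phi_x(\A_e)\neq0$. By \eqref{eq:mult} we may choose $h\in D_i\cap\A_e$ with $h(x)=1$. Put $J=[N(D_i\cap\A_e)]$. Then $(i,e,i,J)$ is an idempotent below $t$, and $nh\in J$ takes the nonzero value $\tilde\phi_x(n)$ at $x$. Hence $x\in\OO_t$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:model}
Let $\A$ be a Fell bundle over an inverse semigroup $S$ whose idempotent fibers are Fell algebras. Then there are a full Hilbert $B$-module $M$, a Fell line bundle $L$ over an $S$-graded \'etale groupoid $\G$, and isomorphisms
\[
C^*(L)\cong C^*(\A)^M,\qquad \Cr(L)\cong\Cr(\A)^M,
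\]
which carry the closure of $\Cc(L|_{\G_s})$ onto $\A^M_s$ for all $s$. In particular $\A$ has a groupoid model. If $S$ is countable and $B$ is separable, $\G$ may be taken second countable.
\end{theorem}
\begin{proof}
We first show that \eqref{eq:iso} passes to the reduced algebras. Every irreducible representation of $B$ is nonzero on some $D_i$. By Kadison transitivity, every pure state of $B$ therefore has the form $\phi=\phi_x(b^*\cdot b)$ with $x\in X$ and $b\in B$.

We claim that $\tilde\phi=\tilde\phi_x(b^*\cdot b)$. The states $\phi$ and $\phi_x$ vanish on the same ideals, and $b^*\A_sb\sbe\A_s$. So both sides vanish on $\A_s$ unless there is an idempotent $e\leq s$ with $\phi_x(\A_e)\neq0$. In that case $u_\nu\to1$ strongly in the GNS representation of $\phi_x$, so $\tilde\phi_x(b^*ab)=\lim\phi_x(b^*au_\nu b)$ for $a\in\A_s$. This is \eqref{eq:extension}, and the claim follows.

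Hence the kernel of $C^*(\A)\to\Cr(\A)$ is $\bigcap_xI_x$, where $I_x$ is the largest ideal on which $\tilde\phi_x$ vanishes. By \eqref{eq:mult}, $\psi_x$ vanishes on an ideal $I^M$ exactly when $\tilde\phi_x$ vanishes on $I$. So Lemma~\ref{lem:state} identifies $I_x^M$ with $\ker\lambda_x$. Intersecting over $x$ gives the second isomorphism.

If $B$ is separable we may take $I$ countable, so that $X$ is second countable. If $S$ is countable as well, $\G$ is covered by the countably many bisections indexed by the quadruples $(i,s,j,[D_i\A_sD_j])$.
\end{proof}

When $B$ is commutative we may take the single subalgebra $D_1=B$. Then $M=B$, each $\G_s$ is a bisection, and we recover the statement of \cite{BE}. For separable $B$ the module $M$ can always be made standard, whether or not $B$ is a Fell algebra.

\begin{proposition}\label{prop:stable}
Let $\A$ be any Fell bundle with separable unit algebra $B$. If $\A$ has a groupoid model, then $\A\otimes\K$ is isomorphic to a bundle of sections. If $B$ is also stable, so is $\A$ itself.
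\end{proposition}
\begin{proof}
Let $\A^M=\{C_s\}$ be a bundle of sections. Since $\Cz(X)$ is nondegenerate in $\K(M)$, we have $[M^*\Cz(X)M]=B$. By separability there is a positive $h\in\Cz(X)$ such that $M_0=[hM]$ is full. This module is countably generated, because $h$ is strictly positive in $\K(M_0)$. The fibers of $\A^{M_0}$ are the spaces $[hC_sh]$. So $\A^{M_0}$ is a bundle of sections for the reduction of $\G$ to $\{h>0\}$.

Taking the product with the pair groupoid on $\N$ replaces $M_0$ by its countably infinite multiple. That module is isomorphic to $\ell^2(B)$ by \cite[Proposition~7.4]{Lance}. Finally, $\ell^2(B)\cong B$ when $B$ is stable.
\end{proof}

\section{Characterization of Fell algebras}

Let $B$ be a separable $C^*$-algebra. The group $\Aut(B)$ is Polish in the point-norm topology. Regarding it as a discrete group, we form the \emph{tautological bundle} $\{B\delta_\alpha\}_{\alpha\in\Aut(B)}$. This is the semidirect product bundle, in which $\delta_\alpha b=\alpha(b)\delta_\alpha$.

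\subsection{Models for the tautological bundle}

In this subsection we assume that the tautological bundle has a groupoid model. Put $\Bs=B\otimes\K$, and let $\alpha$ act on it as $\alpha\otimes\id$. By Proposition~\ref{prop:stable} we may identify $\{\Bs\delta_\alpha\}$ with a bundle of sections $\{C_\alpha\}$. Then $\Bs$ is a completion for the open subgroupoid $\G_{\id}$, which contains $X$. The algebra $D\sbe\Bs$ is separable, so $X$ is second countable. Let $N\sbe\Bs$ be the set of monomials for $\G_{\id}$.

\begin{lemma}\label{lem:closed}
The set $N$ is closed. Each $n\in N$ lies in $\Cz(L|_U)$, where $U$ is the bisection $\{\g:n(\g)\neq0\}$.
\end{lemma}
\begin{proof}
Let $n_k\in\Cz(L|_{U_k})$ converge to $n\in\Bs$. The set $U=\{\g:n(\g)\neq0\}$ is the union of the open sets $\{\g\in U_k:|n_k(\g)|>\|n_k-n\|\}$. Any two of its points lie in a common $U_k$, so it is a bisection. If $\|n_k-n\|<\ep$, then $n_k$ is within $2\ep$ of a continuous section supported in the compact set $\{|n_k|\geq\ep\}\sbe U$. Hence $n\in\Cz(L|_U)$.
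\end{proof}

The bisections of $\G_\alpha$ need not depend measurably on $\alpha$, so we replace them with a notion that refers only to $D$ and $N$. Let $\Y$ be the set of pairs $(y,\alpha)\in\Bs\times\Aut(B)$ such that both maps
\[
c\mapsto y\alpha(c)y^*\qquad\text{and}\qquad c\mapsto\alpha^{-1}(y^*cy)
\]
send $D$ into $D$ and $N$ into $N$. These maps are conjugation by $y\delta_\alpha$ and by its adjoint. So $\Y$ is stable under the product and involution of the bundle, and it contains $(y,\alpha)$ whenever $y\delta_\alpha$ is a monomial. By Lemma~\ref{lem:closed}, $\Y$ is closed. Note also that $yy^*\in D$ for $(y,\alpha)\in\Y$, since $D$ contains an approximate unit.

\begin{lemma}\label{lem:pettis}
Let $x\in X$ and $\ep>0$. There are an open neighborhood $V$ of $x$, a function $h_0\in D$ with $0\leq h_0\leq1$ and $h_0=1$ on $V$, and a neighborhood $W$ of $\id$ in $\Aut(B)$, with the following property. For every $\beta\in W$ there is a contraction $y$ with $(y,\beta)\in\Y$ and $\|y-h_0\|\leq5\ep$.
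\end{lemma}
\begin{proof}
Let $b$ run over a countable dense subset of $\Bs$, and $V$ over a countable base of open neighborhoods of $x$. Let $Z(b,V)$ be the set of all $\alpha$ for which there is $y$ with
\[
(y,\alpha)\in\Y,\qquad\|y\|\leq1,\qquad\|y-b\|\leq\ep,\qquad yy^*=1\text{ on }V .
\]
It is the projection of a closed subset of a Polish space. So it is analytic and has the Baire property \cite[Theorem~21.6]{Kec}.

These sets cover $\Aut(B)$. Indeed $[C_\alpha C_\alpha^*]=\Bs$, so $\G_\alpha$ contains an arrow with range $x$. Take for $y\delta_\alpha$ a contractive monomial of modulus one near this arrow. Hence some $Z=Z(b,V)$ is not meager. By Pettis' theorem \cite[Theorem~9.9]{Kec}, $ZZ^{-1}$ is a neighborhood of $\id$.

Fix a witness $y_0$ for one element of $Z$, and put
\[
h_0=y_0y_0^*,\qquad W=\{\beta\in ZZ^{-1}:\|\beta(y_0)-y_0\|<\ep\}.
\]
Let $\beta=\alpha_1\alpha_2^{-1}\in W$, where $\alpha_1,\alpha_2\in Z$ have witnesses $y_1,y_2$. Then $(y_1\delta_{\alpha_1})(y_2\delta_{\alpha_2})^*=y\delta_\beta$ with $y=y_1\beta(y_2)^*$, so $(y,\beta)\in\Y$. Since $\|y_k-y_0\|\leq2\ep$ for $k=1,2$, we get $\|y-h_0\|\leq5\ep$.
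\end{proof}

The next lemma says that symmetries of the model which are close to the identity commute exactly.

\begin{lemma}\label{lem:rigid}
Let $V\sbe X$ be open, and let $h_0\in D$ satisfy $0\leq h_0\leq1$ and $h_0=1$ on $V$. Let $w,w'\in\Bs$ be contractions at distance less than $1/2$ from $h_0$, with $(w,\id),(w',\id)\in\Y$. Then the maps $c\mapsto wcw^*$ and $c\mapsto w'cw'^*$ commute on $\Bs_V=[\Cz(V)\Bs\,\Cz(V)]$.
\end{lemma}
\begin{proof}
For every nonzero $c\in\Bs$ we have
\begin{equation}\label{eq:near}
\|wcw^*-h_0ch_0\|<\|c\|\qquad\text{and}\qquad\|w^*cw-h_0ch_0\|<\|c\| .
\end{equation}

We first show that $w$ commutes with $\Cz(V)$. As $w$ normalizes $D$, there is a homeomorphism $\theta$ from $\{w^*w>0\}$ onto $\{ww^*>0\}$ with $(w^*hw)(x)=(w^*w)(x)\,h(\theta(x))$ for $h\in D$ \cite{Kum}. If $x\in V$, $0\leq h\leq1$ and $h(x)=1$, then $(w^*hw)(x)\neq0$ by \eqref{eq:near}. Since $h$ may have arbitrarily small support, $\theta$ is defined at $x$ and fixes it. Being injective, $\theta$ maps no point outside $V$ into $V$. So for $h\in\Cz(V)$ the function $(wh-hw)^*(wh-hw)$ vanishes: its value at a point $x$ with $(w^*w)(x)>0$ is $(w^*w)(x)\,|h(x)-h(\theta(x))|^2$, and it is zero elsewhere.

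Now let $U\sbe\G_{\id}$ be a bisection with $\dm(U),\rg(U)\sbe V$. Let $n\in\Cz(L|_U)$ and put $m=wnw^*\in N$. We claim that $m$ and $n$ are nonzero at the same arrows.

Suppose $n(\g)\neq0$. Choose $h\in\Cc(V)$ with $\|nh\|=|(nh)(\g)|=1$. Since $mh=w(nh)w^*$ and $h_0(nh)h_0=nh$, \eqref{eq:near} gives $\|mh-nh\|<1$. So $m(\g)\neq0$.

Conversely, suppose $m(\g')\neq0$. We have $m^*m\leq w(n^*n)w^*=(n^*n)(ww^*)$, because $n^*n\in\Cz(V)$. So $n(\g)\neq0$ for some $\g$ with the same source as $\g'$. Then $m(\g)\neq0$ as well, and $\g=\g'$ because $m$ is a monomial. This proves the claim.

By Lemma~\ref{lem:closed}, $m\in\Cz(L|_U)$. For $\g\in U$, the linear maps $n\mapsto(wnw^*)(\g)$ and $n\mapsto n(\g)$ into the line $L_\g$ have the same kernel, so they are proportional. Thus conjugation by $w$ acts on $\Cz(L|_U)$ as pointwise multiplication by a scalar function. The same holds for $w'$, and such maps commute. The spaces $\Cz(L|_U)$ span $\Bs_V$ densely.
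\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For a separable $C^*$-algebra $B$ the following are equivalent:
\begin{enumerate}
\item[(i)] $B$ is a Fell algebra;
\item[(ii)] every Fell bundle over an inverse semigroup with unit algebra $B$ has a groupoid model;
\item[(iii)] the tautological bundle over $\Aut(B)$ has a groupoid model.
\end{enumerate}
\end{theorem}
\begin{proof}
Ideals of Fell algebras are Fell algebras, so (i) implies (ii) by Theorem~\ref{thm:model}. Clearly (ii) implies (iii). Assume (iii), and keep the notation above. By Theorem~\ref{thm:ES} it suffices to show that $F(B)$ is commutative.

Let $(a_k)$ and $(b_k)$ be sequences of self-adjoint elements of norm at most $1/4$ which represent elements of $B'\cap B_\omega$. Consider the unitary multipliers $u_k=e^{ia_k}\otimes1$ and $v_k=e^{ib_k}\otimes1$ of $\Bs$. They define unitaries $u,v$ in the ultrapower of the multiplier algebra, and these commute with $\Bs$. Let $\rho$ be an irreducible representation of $C^*(u,v,D)$ with $\rho(D)\neq0$. Since $D$ is central, $\rho$ restricts on $D$ to evaluation at a point $x$. We will show that $\rho(u)$ and $\rho(v)$ commute.

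Let $0<\ep<1/20$, and take $V$, $h_0$ and $W$ from Lemma~\ref{lem:pettis}. For $\omega$-almost all $k$ the automorphism $\beta_k=\Ad e^{ia_k}$ lies in $W$. So there is a contraction $y_k$ with $(y_k,\beta_k)\in\Y$ and $\|y_k-h_0\|\leq5\ep$. Put $w_k=y_ku_k$. Then
\[
(w_k,\id)\in\Y,\qquad\|w_k-h_0u_k\|\leq5\ep,\qquad\|w_k-h_0\|\leq5\ep+\tfrac14<\tfrac12 .
\]
Define $w_k'$ in the same way from $v_k$.

Choose $f\in\Cc(V)$ with $0\leq f\leq1$ and $f(x)=1$. Let $c=(c_k)$ be either $u$ or $v$, so that $fc_kf\in\Bs_V$. Lemma~\ref{lem:rigid} gives
\[
w_kw_k'(fc_kf)w_k'^*w_k^*=w_k'w_k(fc_kf)w_k^*w_k'^* .
\]
Replace $w_k$ by $h_0u_k$ and $w_k'$ by $h_0v_k$ in all eight places, pass to the ultrapower and apply $\rho$. Since $h_0(x)=f(x)=1$, we obtain
\[
\|\rho(uv\,c\,v^*u^*-vu\,c\,u^*v^*)\|\leq40\ep .
\]
As $\ep$ is arbitrary, $\rho(u^*v^*uv)$ commutes with $\rho(u)$ and $\rho(v)$. By irreducibility it is a scalar $z$. So $\rho(v^*uv)=z\rho(u)$, and the spectrum of $\rho(u)$ is invariant under multiplication by $z$. This spectrum lies in an arc of length $1/2$, which forces $z=1$.

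Hence every irreducible representation of $C^*(u,v,D)$ vanishes on $(uv-vu)D$, and this set is zero. Since $D$ contains an approximate unit, $(uv-vu)\Bs=0$. So the classes of $(e^{ia_k})$ and $(e^{ib_k})$ commute modulo the annihilator of $B$. Taking logarithms, $(a_k)$ and $(b_k)$ commute in $F(B)$.
\end{proof}

\subsection{A countable example}

In the simplest case, a group with two generators can replace $\Aut(B)$, and Jordan's theorem can replace the category argument.

\begin{proposition}\label{prop:countable}
Let $B$ be the algebra of convergent sequences in $M_2(\C)$ with scalar limit. Let $\Gamma\sbe SU(2)$ be a free group on two generators $g,g'$, acting on $B$ by conjugation. Then $\{B\delta_\sigma\}_{\sigma\in\Gamma}$ has no groupoid model.
\end{proposition}
\begin{proof}
Otherwise, by Proposition~\ref{prop:stable}, $\{\Bs\delta_\sigma\}$ is a bundle of sections $\{C_\sigma\}$. The algebra $\Bs$ is liminal with countable spectrum. By Lemma~\ref{lem:liminal}, each reduced isotropy algebra $R_x$ of the subgroupoid $\G_1$ is a unital corner of a quotient of $\Bs$. It therefore has a finite-dimensional direct summand. The matrix coefficients of a finite-dimensional projective unitary representation of an infinite group cannot all be square-summable. So the isotropy groups of $\G_1$ are finite.

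The irreducible representations of $\Bs$ are the evaluations $\pi_k$ on $\C^2\otimes\ell^2$ and the limit $\pi_\infty$ on $\ell^2$. Extend them to the bundle, and hence to $\Cc(L)$, by $\pi_k(\delta_\sigma)=\sigma\otimes1$ and $\pi_\infty(\delta_\sigma)=1$. Then $\pi_k(c)\to\sigma\otimes\pi_\infty(c)$ in norm for $c\in C_\sigma$.

Let $x$ be an eigenvalue of $\pi_\infty$, and let $p$ be the finite-rank projection onto its eigenspace. Since $\pi_\infty(C_g)=\K$, some monomial in $C_g$ has nonzero compression by $p$. So $\G_g$ contains an arrow from $x$ to $x$. Choose a monomial $n\in C_g$ of modulus one near this arrow. Then $w=\pi_\infty(n)p$ is a unitary on the range of $p$.

Choose $h\in D$ with $0\leq h\leq1$, with $h=1$ near $x$, and with $\pi_\infty(h)=p$. The spectral projections $p_k$ of $\pi_k(h)$ for $(1/2,1]$ converge to $1\otimes p$. For large $k$ the range of $p_k$ is a sum of eigenspaces, of total dimension $d=2\operatorname{rank}p$. The corresponding eigenvalues tend to $x$, because the limit $1\otimes p$ does not change when we shrink the support of $h$. So for large $k$ the operator $w_k=\pi_k(n)p_k$ is a unitary on the range of $p_k$ which permutes these eigenspaces, and $w_k\to g\otimes w$. Define $w'$ and $w_k'$ in the same way from $g'$.

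The $d!$-th powers of $w_k$ and $w_k'$ preserve each of these eigenspaces. On each one they normalize the group of unitaries given by the twisted isotropy group of $\G_1$. That group is irreducible and finite modulo scalars, so its normalizer is finite modulo scalars too. By Jordan's theorem on finite linear groups there is $m\geq1$, depending only on $d$, such that $w_k^m$ and $w_k'^m$ commute. In the limit, $g^m\otimes w^m$ commutes with $g'^m\otimes w'^m$. So the commutator of $g^m$ and $g'^m$ is $\pm1$, which is impossible in a free group.
\end{proof}

\section{Application: a separable algebra without a groupoid model}\label{sec:application}

We now show that for type~I algebras the conclusion of Theorem~\ref{thm:model} can fail even over the trivial semigroup.

Let $Y\sbe\C$ be a compact set containing no arc, so that every path in $Y$ is constant. Let $T$ be an essentially normal operator with essential spectrum $Y$ on a separable Hilbert space $H_0$. Let $A_T$ be the $C^*$-algebra generated by $1$, $T$ and the compact operators. It is an extension
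\[
0\to\K(H_0)\to A_T\to\mathcal C(Y)\to0 .
\]

For the next three lemmas, suppose that a completion $C$ of some $\Cc(L)$ is Morita equivalent to $A_T$. Write $C=\K(M)$ for a full Hilbert $A_T$-module $M$. Then $C$ acts faithfully and irreducibly on $H=M\otimes_{A_T}H_0$ and contains the ideal $J=\K(H)$. The quotient $Q=C/J$ is the algebra of compact operators on a Hilbert $\mathcal C(Y)$-module. In particular $Q$ is liminal, and its irreducible representations act on the fibers of this module.

\begin{lemma}\label{lem:locfin}
If $\lambda_x(J)=0$, then every finitely generated subgroup of $\Gamma_x$ is finite.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:liminal}, $R_x$ is a unital corner of a quotient of $Q$. So it is the endomorphism algebra of a vector bundle over a closed subset of $Y$. Thus $R_x$ is subhomogeneous, and the coordinate function is a central normal element $z\in R_x$, with spectrum in $Y$, whose value determines each irreducible representation.

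Let $u_\g$, for $\g\in\Gamma_x$, be the canonical unitaries of $R_x$. By Fell's absorption principle, $\g\mapsto u_\g\otimes\overline{u_\g}$ is a multiple of the regular representation. So $\Cr(\Gamma_x)$ embeds in $R_x\otimes\overline{R_x}$ and is subhomogeneous. By the theorem of Thoma and Kaniuth \cite{Tho,Kan}, $\Gamma_x$ has an abelian subgroup $\Lambda$ of finite index. It is enough to show that $\Lambda$ is a torsion group.

Suppose that $g\in\Lambda$ has infinite order. Choose a homomorphism $\chi\colon\Lambda\to\mathbb R$ with $\chi(g)=1$, and let $\sigma_t$ be the representation of $\Gamma_x$ induced from $e^{it\chi}$. This is a continuous path of finite-dimensional representations, and $e^{it}$ is an eigenvalue of $\sigma_t(g)$. Fix an irreducible representation $\rho$ of $R_x$. By absorption again,
\[
\rho_t(u_\g)=\rho(u_\g)\otimes\sigma_t(\g)
\]
defines a continuous path of finite-dimensional representations of $R_x$.

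The eigenvalues of $\rho_t(z)$ can be listed as continuous functions of $t$ \cite[Theorem~II.5.2]{Kato}. They lie in $Y$, so they are constant. Hence only finitely many irreducible representations occur in the $\rho_t$, and the spectra of the matrices $\rho_t(u_g)$ have finite union. But this union contains $\mu e^{it}$ for all $t$, where $\mu$ is any eigenvalue of $\rho(u_g)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:orbit}
There is an orbit $O\sbe X$ such that $H=\bigoplus_{y\in O}H^y$, each $H^y$ with $y\in O$ is nonzero and finite-dimensional, and $\lambda_x(J)=0$ for all $x\notin O$.
\end{lemma}
\begin{proof}
Suppose first that $\lambda_x(J)=0$ for all $x$. Then $\Cc(L)$ embeds in $Q$. Take a nonzero positive $h\in\Cc(X)$, and $h'\in\Cc(X)$ with $h'h=h$. The image of $h'$ in $Q$ is at distance less than $1$ from a sum of $m$ rank-one module operators, for some $m$. So $h$ has rank at most $m$ in every irreducible representation of $Q$. By the Amitsur--Levitzki theorem, $hQh$ satisfies the standard polynomial identity of degree $2m$. Hence so does $h\Cc(L)h$, and by continuity so does $[hCh]\supseteq[h\K(H)h]$. Therefore $h$ has finite rank on $H$, so $h\in J$. Then $\lambda_x(h)=0$ for all $x$, which is absurd.

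So there is $x$ with $\lambda_x(J)\neq0$. For any such $x$, the representation on $H$ is contained in $\lambda_x$, and $\mathbb B(H)$ is a direct summand of $\lambda_x(C)''$. Hence $H$ is the sum of its eigenspaces, and its set of eigenvalues is the orbit $O$ of $x$. In particular $O$ does not depend on the choice of $x$.

For $y\in O$ the representation $\lambda_y$ is equivalent to $\lambda_x$. Compressing to the eigenspace of $y$, we see that $\mathbb B(H^y)$ is a direct summand of the twisted group von Neumann algebra $R_y''$. The latter is finite, so $\dim H^y<\infty$.
\end{proof}

Let $K=K_1\cup\dots\cup K_m$, where each $K_i$ is a compact subset of a bisection $U_i$, and assume $K=K^{-1}$. Let $P_x$ be the set of all products of elements of $K$ with source $x$, including the empty product $x$. The sets $\rg(P_x)$ partition $X$.

\begin{lemma}\label{lem:finite}
The set $\rg(P_y)$ is finite for every $y\in O$.
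\end{lemma}
\begin{proof}
Suppose that $P=\rg(P_y)$ is infinite. Then it lies in the compact set $\rg(K)$ and has an accumulation point $x$. A function $h\in D$ with $h(x)\neq0$ is bounded away from zero at infinitely many eigenvalues, so it does not belong to $J$. By Lemma~\ref{lem:liminal}(i), the orbit of $x$ meets $\rg(K)$ in a finite set. In particular $x\notin O$, so $\lambda_x(J)=0$ and Lemma~\ref{lem:locfin} applies to $x$.

The set $\rg(P_x)$ is finite, and only finitely many arrows of $K$ start in it. They generate a subgroupoid whose isotropy group at $x$ is finitely generated, and hence finite. So $P_x$ is finite.

For each $\g\in P_x$ choose a continuous local section $x'\mapsto\g(x')$ of $\dm$ with $\g(x)=\g$. For $\g=x$ take $\g(x')=x'$. We claim that, for $x'$ near $x$, the finite set $\{\g(x'):\g\in P_x\}$ is stable under left multiplication by $K$. There are finitely many pairs $(\g,i)$ to consider.

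If $\rg(\g)$ lies outside the closed set $\dm(K_i)$, then so does $\rg(\g(x'))$ for $x'$ near $x$. Otherwise $\rg(\g)=\dm(\kappa)$ for some $\kappa\in K_i$. Let $\kappa'$ be the arrow in $U_i$ with source $\rg(\g(x'))$. Then $\kappa'\g(x')=(\kappa\g)(x')$ for $x'$ near $x$, because two continuous local sections of a local homeomorphism which agree at a point agree near it. This proves the claim.

So $P_{x'}$ is finite for all $x'$ near $x$. Some such $x'$ lies in $P$, and then $P=\rg(P_{x'})$ is finite, a contradiction.
\end{proof}

\begin{theorem}\label{thm:index}
Let $T$ be an essentially normal operator whose essential spectrum $Y$ contains no arc. The following are equivalent:
\begin{enumerate}
\item[(i)] $\ind(T-\mu)=0$ for all $\mu\in\C\setminus Y$;
\item[(ii)] $A_T$ is the reduced $C^*$-algebra of a principal Hausdorff \'etale groupoid;
\item[(iii)] $A_T$ is Morita equivalent to a completion of $\Cc(L)$, for some Fell line bundle $L$ over some \'etale groupoid.
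\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). By the Brown--Douglas--Fillmore theorem \cite{BDF}, $T$ is a compact perturbation of a normal operator, and hence of a diagonal one. So $A_T=\mathcal C(X)+\K$ on $\ell^2(\N)$, where $X$ is a compactification of $\N$ with remainder $Y$. This is the reduced algebra of the equivalence relation $X\cup(\N\times\N)$, in which the points of $\N\times\N$ are isolated. Thus (ii) holds, and clearly (ii) implies (iii).

Assume (iii), keep the notation above, and let $\mu\notin Y$. Since $A_T$ is unital and $M$ is full, there are $\xi_1,\dots,\xi_n\in M$ with $\sum\langle\xi_i,\xi_i\rangle=1$. The map $v\colon H_0\to H^{\oplus n}$ given by $v\zeta=(\xi_i\otimes\zeta)_i$ is an isometry, and $vA_Tv^*\sbe M_n(C)$. So
\[
1+v(T-\mu-1)v^*\in1+M_n(C)
\]
is a Fredholm operator with the same index as $T-\mu$. By density there is $f\in M_n(\Cc(L))$ such that $1+f$ is Fredholm with this index.

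Choose $K$ as above so that the entries of $f$ are sums of monomials supported in the sets $K_i$. For $y\in O$, the subspace $\bigoplus_{y'\in\rg(P_y)}(H^{y'})^{\oplus n}$ reduces $f$. By Lemmas~\ref{lem:orbit} and~\ref{lem:finite}, these subspaces are finite-dimensional, and $H^{\oplus n}$ is the direct sum of the distinct ones. On each of them the kernels of $1+f$ and of its adjoint have equal dimension. Hence $\ind(T-\mu)=\ind(1+f)=0$.
\end{proof}

\begin{corollary}
There is a separable, unital, type~I $C^*$-algebra which is not Morita equivalent to the full or reduced $C^*$-algebra of any twisted \'etale groupoid, Hausdorff or not. Nor is it isomorphic to the full or reduced twisted $C^*$-algebra of any locally compact Hausdorff groupoid with a continuous Haar system of full support.
\end{corollary}
\begin{proof}
Let $Y$ be Bing's pseudo-circle \cite{Bing}. It is a hereditarily indecomposable continuum, so it contains no arc, and it separates the plane. By \cite{BDF}, any integers may be prescribed as the indices on the bounded components of $\C\setminus Y$. So there is an essentially normal $T$ with essential spectrum $Y$ for which some $T-\mu$ has index one. Theorem~\ref{thm:index} gives the first assertion for $A_T$.

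For the second, a groupoid of the stated kind whose full or reduced twisted algebra is unital must be \'etale \cite[Appendix]{BGP2}. Its Haar system may then be replaced by the counting measures after rescaling sections, so the first assertion applies.
\end{proof}

\section{Concluding remarks}

The theorem of Buss and Exel invites us to think of a Fell bundle over an inverse semigroup as a twisted groupoid with a noncommutative space of units. For separable unit algebras, Theorem~\ref{thm:main} says when this picture can always be taken literally: exactly when the unit algebra is locally Morita equivalent to a commutative one. Its proof uses only inner automorphisms and their limits, so $\Aut(B)$ may be replaced in (iii) by the group of approximately inner automorphisms.

Two questions are left open. The first is whether (ii) of Theorem~\ref{thm:main}, restricted to countable semigroups, still implies (i). Proposition~\ref{prop:countable} and Theorem~\ref{thm:index} confirm this for some type~I algebras, but we have no argument for simple ones. The second is whether a \emph{simple} separable $C^*$-algebra can fail to be a twisted groupoid algebra. The obstruction in Section~\ref{sec:application} relies on an ideal of compact operators and does not apply there.

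\begin{thebibliography}{99}
\bibitem{AP} C.~A. Akemann and G.~K. Pedersen, \emph{Central sequences and inner derivations of separable $C^*$-algebras}, Amer. J. Math. \textbf{101} (1979).
\bibitem{Bing} R.~H. Bing, \emph{Concerning hereditarily indecomposable continua}, Pacific J. Math. \textbf{1} (1951).
\bibitem{BDF} L.~G. Brown, R.~G. Douglas and P.~A. Fillmore, \emph{Unitary equivalence modulo the compact operators and extensions of $C^*$-algebras}, Lecture Notes in Math. \textbf{345}, Springer, 1973.
\bibitem{BE} A. Buss and R. Exel, \emph{Fell bundles over inverse semigroups and twisted \'etale groupoids}, J. Operator Theory \textbf{67} (2012); numbering as in arXiv:0903.3388.
\bibitem{BE2} A. Buss and R. Exel, \emph{Inverse semigroup expansions and their actions on $C^*$-algebras}, Illinois J. Math. \textbf{56} (2012).
\bibitem{BGP1} A. Buss, L.~F. Garcia and T. Pacheco, \emph{$B(H)$ is not a twisted groupoid $C^*$-algebra}, arXiv:2603.21946.
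\bibitem{BGP2} A. Buss, L.~F. Garcia and T. Pacheco, \emph{Von Neumann algebras as reduced twisted groupoid $C^*$-algebras}, arXiv:2609.10835.
\bibitem{BM} A. Buss and R. Meyer, \emph{Inverse semigroup actions on groupoids}, Rocky Mountain J. Math. \textbf{47} (2017).
\bibitem{BS} A. Buss and A. Sims, \emph{Opposite algebras of groupoid $C^*$-algebras}, Israel J. Math. \textbf{244} (2021).
\bibitem{ES} D. Enders and T. Shulman, \emph{Commutativity of central sequence algebras}, arXiv:2106.00271.
\bibitem{EW} E. van Erp and D.~P. Williams, \emph{Groupoid crossed products of continuous-trace $C^*$-algebras}, arXiv:1309.1115.
\bibitem{Exel} R. Exel, \emph{Noncommutative Cartan subalgebras of $C^*$-algebras}, New York J. Math. \textbf{17} (2011).
\bibitem{HKS} A. an Huef, A. Kumjian and A. Sims, \emph{A Dixmier--Douady theorem for Fell algebras}, J. Funct. Anal. \textbf{260} (2011).
\bibitem{Kan} E. Kaniuth, \emph{Der Typ der regul\"aren Darstellung diskreter Gruppen}, Math. Ann. \textbf{182} (1969).
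\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.
\bibitem{Kec} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{KS} G. Kopsacheilis and P. Sibbel, \emph{Cartan subalgebras of the Toeplitz algebra}, arXiv:2612.03999.
\bibitem{Kum} A. Kumjian, \emph{On $C^*$-diagonals}, Canad. J. Math. \textbf{38} (1986).
\bibitem{Lance} E.~C. Lance, \emph{Hilbert $C^*$-modules}, Cambridge University Press, 1995.
\bibitem{LR} X. Li and J. Renault, \emph{Cartan subalgebras in $C^*$-algebras. Existence and uniqueness}, Trans. Amer. Math. Soc. \textbf{372} (2019).
\bibitem{Phi} J. Phillips, \emph{Central sequences and automorphisms of $C^*$-algebras}, Amer. J. Math. \textbf{110} (1988).
\bibitem{Ren} J. Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math. Soc. Bull. \textbf{61} (2008).
\bibitem{Tho} E. Thoma, \emph{Eine Charakterisierung diskreter Gruppen vom Typ~I}, Invent. Math. \textbf{6} (1968).
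\end{thebibliography}

\end{document}
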